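\documentclass[11pt, reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{paralist}
\usepackage[colorlinks=true]{hyperref}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\hd}{\dim_{\mathrm H}}

\begin{document}

\title{The optimal dimension for coupled embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Frick and Harrison found the least dimension in which all pairs of simplicial complexes of dimensions $p$ and $q$ admit coupled embeddings, provided that $p$ and $q$ have no binary one in common. We determine this dimension for all $p$ and $q$: it is the least $d$ for which there is a nonsingular biskew map $S^{2p}\times S^{2q}\to\R^d$. The same dimension suffices for compact metric spaces, and the van Kampen--Flores complexes are always extremal. The upper bound comes from a Haefliger-type theorem for coupled embeddings of compacta, which realizes every equivariant homotopy class in an optimal range of dimensions. We also prove the Haefliger-type conjecture of Frick and Harrison for smooth manifolds.
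\end{abstract}

\maketitle

\section{Introduction}

Let $X$ and $Y$ be topological spaces. A map from $X$ to $\R^d$ is injective when its first differences do not vanish. For a continuous map $f\colon X\times Y\to\R^d$ one can instead consider the mixed second difference
\[
\Phi_f(x_1,x_2,y_1,y_2)=f(x_1,y_1)-f(x_2,y_1)-f(x_1,y_2)+f(x_2,y_2).
\]
How large must $d$ be before $\Phi_f$ can avoid zero? Frick and Harrison \cite{FH}, who call a zero of $\Phi_f$ an axis-aligned parallelogram, introduced the following notion.

\begin{definition}
The map $f$ is a \emph{coupled embedding} if $\Phi_f\neq0$ whenever $x_1\neq x_2$ and $y_1\ne y_2$. The least $d$ for which a coupled embedding $X\times Y\to\R^d$ exists is denoted by $d(X,Y)$. If $X$ and $Y$ are simplicial complexes, then $f$ is a \emph{coupled almost-embedding} if $\Phi_f\ne0$ whenever $x_1,x_2$ lie in disjoint faces and $y_1,y_2$ lie in disjoint faces.
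\end{definition}

\begin{problem}\label{prob:main}
What is the maximum $D(p,q)$ of $d(X,Y)$ over all finite simplicial complexes $X$ and $Y$ of dimensions $p$ and $q$?
\end{problem}

It is shown in \cite[Theorem 1.9]{FH} that $D(p,q)=2p+2q+1$ if the binary expansions of $p$ and $q$ have no one in common. In that case the maximum is attained by the \emph{van Kampen--Flores complexes}, which in dimension $p$ are the skeleton $\Delta^{(p)}_{2p+2}$ and the join $[3]^{*(p+1)}$. The hypothesis excludes almost all pairs $(p,q)$, among them all pairs with $p=q>0$.

A map $S^m\times S^n\to\R^d$ is \emph{biskew} if it is odd in each variable, and \emph{nonsingular} if it avoids zero. Let $b(m,n)$ be the least $d$ for which a nonsingular biskew map exists. By a \emph{compactum} we mean a compact metrizable space, and its dimension is the covering dimension. Our main result solves Problem~\ref{prob:main}.

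\begin{theorem}\label{thm:main}
For all $p,q\ge0$ we have $D(p,q)=b(2p,2q)$. More precisely:
\begin{compactenum}[(a)]
\item All compacta $X$ and $Y$ with $\dim X\le p$ and $\dim Y\le q$ satisfy $d(X,Y)\le b(2p,2q)$.
\item If $K$ and $L$ are van Kampen--Flores complexes of dimensions $p$ and $q$, and $d<b(2p,2q)$, then there is no coupled almost-embedding $K\times L\to\R^d$.
\end{compactenum}
\end{theorem}

The numbers $b(m,n)$ are classical, and no general formula for them is known. None should be expected for $D(p,q)$ either: for $p\ge1$, the number $D(p,p)-1$ is the immersion dimension of $\R P^{2p}$ (Corollary~\ref{cor:values}). For example, the known immersion dimensions (see \cite{FTY}) give $D(p,p)=4,8,8,16,17,19,23$ for $p=1,\dots,7$.

The upper bounds for $d(X,Y)$ in \cite{FH} come from nonsingular bilinear maps or from general position. Bilinear maps can fail to exist where biskew maps do exist \cite{GL}, so part (a) calls for a different construction. Let $F_k(X)$ be the space of ordered $k$-tuples of distinct points of $X$. A \emph{formal coupled embedding} is a nowhere zero map $F_2(X)\times F_2(Y)\to\R^d$ that changes sign when the two points of $X$, or the two points of $Y$, are exchanged. If $f$ is a coupled embedding, then $\Phi_f$ is a formal one.

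\begin{theorem}\label{thm:criterion}
Let $p+q\ge2$.
\begin{compactenum}[(a)]
\item Let $X$ and $Y$ be compacta with $\dim X\le p$ and $\dim Y\le q$, and suppose that
\begin{equation}\label{eq:range}
2d\ge 2p+2q+\max(p,q)+3 .
\end{equation}
Then every formal coupled embedding $F_2(X)\times F_2(Y)\to\R^d$ is homotopic, through formal coupled embeddings, to $\Phi_f$ for some coupled embedding $f\colon X\times Y\to\R^d$.
\item For the largest $d$ that violates \eqref{eq:range}, this conclusion fails for some finite complexes of dimensions $p$ and $q$.
\end{compactenum}
\end{theorem}

\begin{remark}
If $Y$ consists of two points, then (a) shows that a compactum $X$ of dimension $p\ge2$ embeds in $\R^d$, where $2d\ge3p+3$, as soon as there is a $\Z/2$-map $F_2(X)\to S^{d-1}$. For polyhedra this is due to Weber \cite{Weber}, following Haefliger \cite{Haefliger}. For compacta it was proved by Melikhov and Shchepin \cite{MS} when $2d>3p+3$. Our proof does not use these results. It includes the endpoint, and in particular the case of $3$-dimensional compacta in $\R^6$ raised in \cite[Problem 2.5]{MS}.
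\end{remark}

The maps provided by Theorem~\ref{thm:criterion} are only continuous. Frick and Harrison conjectured a differentiable criterion for $2d>3(p+q)+3$ \cite[Conjecture 3.6]{FH}. We prove it, with the endpoint included.

\begin{theorem}\label{thm:smooth}
Let $M$ and $N$ be smooth closed manifolds of dimensions $p$ and $q$, and let $2d\ge3(p+q)+3$. If there is a formal coupled embedding $F_2(M)\times F_2(N)\to\R^d$, then there is a smooth coupled embedding $f\colon M\times N\to\R^d$. Moreover, $f$ can be chosen so that $\partial_u\partial_vf\neq0$ for all nonzero tangent vectors $u$ of $M$ and $v$ of $N$.
\end{theorem}

By Whitney's embedding theorem, the dimension $2p+2q-2$ in \cite[Theorem 1.7(b)]{FH} may therefore be replaced by $b(2p-1,2q-1)$, which is never larger, whenever this number lies in the range of Theorem~\ref{thm:smooth}.

Both existence theorems use the removal of singularities of Gromov and Eliashberg \cite{GE}, in which the coordinates of a formal solution are replaced one at a time; see Sz\H{u}cs \cite{Szucs} for the corresponding proof of Haefliger's theorem. This strategy was proposed in \cite[Section 3.2]{FH}, where the replacement is outlined away from the diagonals. The difficulty lies near the diagonals. For manifolds we blow them up. For compacta we use an interpolation lemma proved by duality, in the spirit of Sternfeld's work on superpositions \cite{Sternfeld}, together with a general position argument based on Hausdorff dimension.

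The paper is organized as follows. In Section~\ref{sec:prelim} we fix notation, show that $b(2p,2q)$ satisfies \eqref{eq:range} outside of a few easy cases, and collect facts on Hausdorff dimension. In Section~\ref{sec:exist} we prove Theorems~\ref{thm:criterion}(a), \ref{thm:main}(a) and~\ref{thm:smooth}. In Section~\ref{sec:nonexist} we prove Theorems~\ref{thm:main}(b) and~\ref{thm:criterion}(b).

\section{Preliminaries and basic estimates}\label{sec:prelim}

\subsection{Rectangles}\label{sec:rect}
Write $\cR=F_2(X)\times F_2(Y)$. We call $R=(x_1,x_2,y_1,y_2)\in\cR$ a \emph{rectangle}, and the four points $(x_s,y_t)$ its \emph{corners}. The two exchanges generate a free action of $\Gamma=(\Z/2)^2$ on $\cR$. A map is \emph{odd} if each of the two exchanges reverses its sign. Two rectangles are \emph{different} if they lie in distinct $\Gamma$-orbits, that is, if their sets of corners differ. We put
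\[
\delta_R=(\delta_{x_1}-\delta_{x_2})\otimes(\delta_{y_1}-\delta_{y_2}),
\qquad\text{so that}\qquad \Phi_h(R)=\int h\,d\delta_R .
\]

Suppose that $X\subset\R^{m+1}$ and $Y\subset\R^{n+1}$. Evaluating a nonsingular biskew map $S^m\times S^n\to\R^d$ on the directions of $x_1-x_2$ and $y_1-y_2$ gives a formal coupled embedding. A nonsingular bilinear map $\R^{m+1}\times\R^{n+1}\to\R^d$ restricts to an actual coupled embedding \cite[Lemma 2.3]{FH}. Multiplication of polynomials is such a map for $d=m+n+1$.

\subsection{Lower bounds for biskew maps}
A nonsingular biskew map $S^m\times S^n\to\R^d$ is the same as a nowhere zero section of $d$ copies of $\xi_1\otimes\xi_2$ over $\R P^m\times\R P^n$, where $\xi_1$ and $\xi_2$ are the tautological line bundles. The top Stiefel--Whitney class gives Hopf's condition (see \cite[Lemma 2.1]{FH}):

\begin{lemma}\label{lem:hopf}
If $m'\le m$ and $n'\le n$ have no binary one in common, then $b(m,n)>m'+n'$.
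\end{lemma}

We need one stronger obstruction. It is the first case of the Brown--Peterson obstruction of Astey \cite{Astey} and Davis \cite{Davis}; we include the computation for completeness.

\begin{lemma}\label{lem:bp}
If $m,n\ge4$ and $\binom{m+n-2}{m-1}$ is not divisible by $4$, then $b(2m,2n)>2(m+n-3)$.
\end{lemma}

\begin{proof}
Let $k=m+n-3$, and let $BP^*=\Z_{(2)}[v_1,v_2,\dots]$, with formal group law $F$. By Landweber's K\"unneth sequence (see \cite{Davis,GW}), the ring
\[
A=BP^*[x,y]/\big(x^{m+1},\,y^{n+1},\,[2](x),\,[2](y)\big)
\]
injects into $BP^*(\R P^{2m}\times\R P^{2n})$. Here $x$ and $y$ are the Euler classes of the complexifications $L_1$ and $L_2$ of $\xi_1$ and $\xi_2$. Now $2k$ copies of $\xi_1\otimes\xi_2$ form $k$ copies of $L_1\otimes L_2\cong L_1\otimes\overline{L_2}$. The Euler class of this bundle is $(x-_Fy)^k$, a unit multiple of $(x-y)^k$. So it suffices to show that $(x-y)^k\ne0$ in $A$.

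In Hazewinkel's generators, $[2](x)=2x-v_1x^2+2v_1^2x^3-(8v_1^3+7v_2)x^4+O(x^5)$. Hence
\[
(1-v_1^2x^2)\,[2](x)=2x-v_1x^2-wx^4+O(x^5),\qquad w=7(v_1^3+v_2),
\]
and $\Z_{(2)}[v_1,v_2]=\Z_{(2)}[v_1,w]$. Give $v_1$ weight $1$ and $w$ weight $3$. Put $e_{s,t}=x^{m-s}y^{n-t}$, which is zero if an index is negative. The part of $A$ of degree $2k$ is the $\Z_{(2)}$-module generated by the elements $\theta e_{s,t}$, where $\theta$ is a monomial in $v_1,w$ of weight $3-s-t$, subject to the relations
\[
\theta(2e_{s,t}-v_1e_{s-1,t}-we_{s-3,t})=0,\qquad \theta(2e_{s,t}-v_1e_{s,t-1}-we_{s,t-3})=0 .
\]
Define $\lambda$, with values in $\Z/4$, by
\[
\lambda(e_{2,1})=1,\quad \lambda(e_{1,2})=-1,\quad \lambda(v_1e_{2,0})=\lambda(v_1e_{1,1})=\lambda(v_1e_{0,2})=\lambda(we_{0,0})=2,
\]
and $\lambda=0$ on the other generators. In a relation with $\theta\ne1$, every term is sent to $0$. In a relation with $\theta=1$, either no term or exactly two terms are sent to $2$, and the others are sent to $0$. Thus $\lambda$ is well defined, and
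\[
\lambda\big((x-y)^k\big)=\pm\left(\binom{k}{m-2}+\binom{k}{m-1}\right)=\pm\binom{m+n-2}{m-1}\neq0. \qedhere
\]
\end{proof}

\begin{proposition}\label{prop:range}
If $p\ge q\ge1$ and $(p,q)\neq(3,3)$, then $2\,b(2p,2q)\ge3p+2q+3$.
\end{proposition}

\begin{proof}
Write $b=b(2p,2q)$, and let $N$ be the power of two with $N\le p<2N$.

Suppose that $p+q<2N$, so that $q<N$. Lemma~\ref{lem:hopf}, applied to $(2p,0)$ and to $(2N,2q)$, gives $b\ge2p+1$ and $b\ge 2N+2q+1\ge4q+3$. Therefore $2b\ge\frac32(2p+1)+\frac12(4q+3)=3p+2q+3$.

Suppose that $p+q\ge2N$ and $q\le N$. Lemma~\ref{lem:hopf}, applied to $(2p,4N-1-2p)$, gives $2b\ge8N\ge3p+2q+3$.

Finally suppose that $q>N$. Then $N\ge4$, since $(p,q)\ne(3,3)$. As $N\le p-1<2N$, adding $N$ to $p-1$ in binary produces exactly one carry, so $\binom{p-1+N}{p-1}\equiv2\pmod4$. Lemma~\ref{lem:bp} with $(m,n)=(p,N+1)$ gives $b\ge2p+2N-3$. Hence
\[
2b-(3p+2q+3)\ge 4N-9+p-2q\ge4N-9-p\ge2N-8\ge0.\qedhere
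\]
\end{proof}

\subsection{Hausdorff dimension}\label{sec:hd}
We write $\hd$ for the Hausdorff dimension of a subset of Euclidean space. \emph{For $n<0$, the statement $\hd A\le n$ means that $A$ is empty.} Upper bounds on $\hd$ are preserved by countable unions and by Lipschitz maps.

\begin{lemma}\label{lem:slice}
Let $n$ be an integer, let $\hd A\le n$, and let $F\colon A\to\R^m$ be Lipschitz. Then $\hd F^{-1}(v)\le n-m$ for almost every $v\in\R^m$.
\end{lemma}

For $n<m$ this holds because $F(A)$ is a null set. For $n\ge m$ it follows from Eilenberg's inequality \cite[Theorem 7.7]{Mattila}.

For integers $n$ and $\nu\ge1$, call an open set \emph{$(n,\nu)$-small} if it is empty, or if $n\ge0$ and it is a countable union of open sets $U_j$ with $\sum_j(\operatorname{diam}U_j)^{n+1/\nu}<1/\nu$. Then $\hd A\le n$ if and only if $A$ lies in an $(n,\nu)$-small set for every $\nu$. This suits Baire category arguments: for continuous maps on a compact set, it is an open condition that the zero set lies in some $(n,\nu)$-small set.

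The next lemma is a variant of Szpilrajn's theorem \cite[Chapter VII]{HW}, with the same proof.

\begin{lemma}\label{lem:metric}
Compacta with $\dim X\le p$ and $\dim Y\le q$ can be embedded in $\R^{2p+1}$ and $\R^{2q+1}$, respectively, so that $\hd(X^k\times Y^l)\le kp+lq$ for all $k,l$.
\end{lemma}

\begin{proof}
In $C(X,\R^{2p+1})\times C(Y,\R^{2q+1})$ the pairs of embeddings form a residual set, and the pairs whose images lie in polyhedra of dimensions $p$ and $q$ are dense \cite[Chapter V]{HW}. So for all $k,l,\nu$, the pairs $(\phi,\psi)$ for which $\phi(X)^k\times\psi(Y)^l$ lies in a $(kp+lq,\nu)$-small set form a dense open set. Now apply Baire's theorem.
\end{proof}

\section{Coupled embeddings: existence}\label{sec:exist}

The basic step is the following. Given a formal coupled embedding, let $\Sigma$ be the set on which all of its coordinates but one vanish. The remaining coordinate can be replaced by any $\Phi_h$ that has the same sign on $\Sigma$. We must find such an $h$, and we must choose it so that the step can be repeated.

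\subsection{An interpolation lemma}
Let $X$ and $Y$ be compacta, and let $\Sigma\subset\cR$ be closed and $\Gamma$-invariant. A corner of $R\in\Sigma$ is \emph{private} if it is not a corner of any different rectangle of $\Sigma$. The next lemma needs no assumption on how $\Sigma$ approaches the diagonals.

\begin{lemma}\label{lem:interp}
Suppose that every rectangle of $\Sigma$ has a private corner. Let $\psi\colon\Sigma\to\R$ be continuous, odd, and vanishing at infinity. Let $\omega\colon X\times Y\to(0,\infty)$ be continuous, with $|\psi(R)|<\omega(z)$ whenever $z$ is a corner of $R\in\Sigma$. Then there is $\kappa\in C(X\times Y)$ with $|\kappa|\le\omega$ and $\Phi_\kappa=\psi$ on $\Sigma$.
\end{lemma}

\begin{proof}
Let $\mathcal B$ be the Banach space of odd continuous functions on $\Sigma$ that vanish at infinity. Its dual is the space of odd finite signed measures on $\Sigma$, with the total variation norm. Let $\omega_0(R)$ be the minimum of $\omega$ over the corners of $R$, and define
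\[
L\colon C(X\times Y)\to\mathcal B,\qquad Lu=\Phi_{\omega u}/\omega_0 .
\]
The function $Lu$ vanishes at infinity because $\Phi_{\omega u}$ extends by zero to a continuous function on the compact space $X^2\times Y^2$. We claim that $\|L^*\mu\|\ge\|\mu\|$ for all $\mu\in\mathcal B^*$. Given the claim, the image of the open unit ball under $L$ contains the open unit ball \cite[Theorem 4.13]{Rudin}. Since $\|\psi/\omega_0\|<1$, we obtain $u$ with $\|u\|<1$ and $Lu=\psi/\omega_0$, and we take $\kappa=\omega u$.

Define $\pi\colon\Sigma\to X\times Y$ by $\pi(R)=(x_1,y_1)$. Since $\mu$ is odd, $L^*\mu=4\pi_*(\theta\mu)$, where $\theta=(\omega\circ\pi)/\omega_0\ge1$. Let $E$ be the set of $R\in\Sigma$ for which the corner $\pi(R)$ is private, that is, $\pi^{-1}(\pi(R))=\{R\}$. Its complement is $\sigma$-compact, so $E$ is a Borel set. The four $\Gamma$-translates of $E$ cover $\Sigma$, and $|\mu|$ is invariant, so $4|\mu|(E)\ge\|\mu\|$. Let $E_+,E_-\subset E$ be compact subsets of the positive and the negative set of a Hahn decomposition for $\mu$. Then $\pi^{-1}(\pi(E_\pm))=E_\pm$, and the sets $\pi(E_\pm)$ are disjoint. Therefore
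\[
\|L^*\mu\|\ge L^*\mu(\pi(E_+))-L^*\mu(\pi(E_-))\ge4|\mu|(E_+\cup E_-).
\]
The claim follows from inner regularity.
\end{proof}

\subsection{Grids and general position}
In this subsection and the next we work under the hypotheses of Theorem~\ref{thm:criterion}(a), with $X$ and $Y$ embedded as in Lemma~\ref{lem:metric}. Put $r=\max(p,q)$. From \eqref{eq:range} and $p+q\ge2$ we get
\begin{equation}\label{eq:numerics}
2(d-1)>2p+2q+r,\qquad d-1\ge p+q+1,\qquad d-1\ge r+2 .
\end{equation}

For $k,l\ge2$, a \emph{$k\times l$ grid} is a point $c=(x_1,\dots,x_k,y_1,\dots,y_l)$ of $F_k(X)\times F_l(Y)$. Its \emph{nodes} are the points $c_\alpha=(x_s,y_t)$, for $\alpha=(s,t)\in[k]\times[l]$. For a function $h$ on $X\times Y$, let $h(c)\in\R^{k\times l}$ be the matrix of its values at the nodes. An \emph{index rectangle} $\rho\in F_2([k])\times F_2([l])$ determines a rectangle $\rho(c)$ and a matrix $\delta_\rho$, and $\langle\delta_\rho,h(c)\rangle=\Phi_h(\rho(c))$. We say that the rectangles $\rho(c)$ \emph{lie in} $c$. A \emph{pattern} is a subspace $W$ of some $\R^{k\times l}$ that is spanned by matrices $\delta_\rho$. There are countably many patterns.

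\begin{definition}\label{def:gp}
For $f_1,\dots,f_i\in C(X\times Y)$ and a pattern $W\subset\R^{k\times l}$, put
\[
Z(W)=\{c\in F_k(X)\times F_l(Y): f_1(c),\dots,f_i(c)\perp W\},\qquad n(W)=kp+lq-i\dim W.
\]
The functions $f_1,\dots,f_i$ are \emph{in general position} if $\hd Z(W)\le n(W)$ for every pattern $W$.
\end{definition}

For $i=0$ this holds by Lemma~\ref{lem:metric}. Now fix $0\le i<d$ and a formal coupled embedding
\[
G=(\Phi_{f_1},\dots,\Phi_{f_i},g_{i+1},\dots,g_d)
\]
with $f_1,\dots,f_i$ in general position. Let $\Sigma\subset\cR$ be the common zero set of all coordinates of $G$ other than $g_{i+1}$.

\begin{lemma}\label{lem:perturb}
After a homotopy through formal coupled embeddings that changes only $g_{i+2},\dots,g_d$, the following holds. For every pattern $W$ and all pairwise different index rectangles $\rho_1,\dots,\rho_u$,
\begin{equation}\label{eq:joint}
\hd\{c\in Z(W):\rho_1(c),\dots,\rho_u(c)\in\Sigma\}\le n(W)-(d-i-1)u .
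\end{equation}
\end{lemma}

\begin{proof}
Let $e=d-i-1$. If $e=0$ there is nothing to prove. Otherwise put $g_\xi=(g_{i+2},\dots,g_d)+|G|\,\xi$, where $\xi$ ranges over the Banach space of bounded continuous odd maps $\cR\to\R^e$. If $\|\xi\|<1$, then the linear homotopy that replaces $(g_{i+2},\dots,g_d)$ by $g_\xi$ creates no zeros of $G$.

Fix $W$ and $\rho_1,\dots,\rho_u$. Cover $Z(W)$ by countably many compact subsets $T$, each so small that the $4u$ sets $\gamma\rho_j(T)$, $\gamma\in\Gamma$, are pairwise disjoint. For given $T$ and $\nu$, consider those $\xi$ for which the common zero set in $T$ of the maps $g_\xi\circ\rho_j$ lies in an $(n(W)-eu,\nu)$-small set. This set of $\xi$ is open. To see that it is dense, approximate $g_\xi$ on each $\rho_j(T)$ by a Lipschitz map, and add small constants chosen by Lemma~\ref{lem:slice}. By Tietze's theorem and antisymmetrization, this change is realized by a small change of $\xi$. Baire's theorem now provides $\xi$ with $\|\xi\|<1$ that works for all choices at once.
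\end{proof}

From now on we assume \eqref{eq:joint}.

\begin{lemma}\label{lem:comb}
\begin{compactenum}[(a)]
\item Every rectangle of $\Sigma$ has a private corner.
\item Let $c$ be a grid, and let $S_1,\dots,S_u\in\Sigma$ be pairwise different rectangles, none of which lies in $c$. Then no nontrivial linear combination of the $\delta_{S_j}$ is supported on the nodes of $c$.
\end{compactenum}
\end{lemma}

\begin{proof}
Suppose that $u$ rectangles of $\Sigma$ have linearly independent measures $\delta_R$, and that together they involve $k$ points of $X$ and $l$ points of $Y$. Applying \eqref{eq:joint} to the pattern that they span gives
\begin{equation}\label{eq:count}
u(d-1)\le kp+lq .
\end{equation}
If two different rectangles have two common corners, then they share a side, and $(k,l)$ is $(3,2)$ or $(2,3)$. By \eqref{eq:numerics} and \eqref{eq:count} this cannot happen in $\Sigma$. So among at most four different rectangles of $\Sigma$, each has a corner that belongs to none of the others, and their measures are independent.

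Call two different rectangles adjacent if they have a common corner. A connected family of four rectangles has $k,l\le5$, whereas $4(d-1)>4p+4q+2r\ge5p+5q$. So connected families in $\Sigma$ have at most three members, and (a) follows.

For $x\in X$, consider the multigraph on $Y$ that has an edge $\{y_1,y_2\}$ for each orbit of rectangles $(x,x',y_1,y_2)\in\Sigma$. We have just excluded cycles of length two and cycles of length at least four. A triangle has $k\le4$ and $l=3$, and is excluded because $3(d-1)>4p+3q$. So this multigraph is a forest. The same holds with the roles of $X$ and $Y$ exchanged.

Now suppose that a combination as in (b) exists, and that $S_1$ has a nonzero coefficient in it. Some coordinate of $S_1$, say $x\in X$, does not occur in $c$. Restricting the combination to $\{x\}\times Y$ gives a nontrivial linear relation among the measures $\delta_{y_1}-\delta_{y_2}$ of the edges of a forest. This is impossible.
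\end{proof}

Call a node of a grid $c$ \emph{exposed} if it is a corner of a rectangle of $\Sigma$ that does not lie in $c$. We will have little control over the new function at exposed nodes. The next lemma shows that each of them costs a dimension. For a pattern $W\subset\R^{k\times l}$ and $J\subset[k]\times[l]$, let $Z_J(W)$ be the set of $c\in Z(W)$ for which $c_\alpha$ is exposed for all $\alpha\in J$.

\begin{lemma}\label{lem:exposed}
$\hd Z_J(W)\le n(W)-|J|$.
\end{lemma}

\begin{proof}
Let $c\in Z_J(W)$. Choose $u\le|J|$ pairwise different rectangles of $\Sigma$ that do not lie in $c$, such that each has a node of $c$ as a corner and their corners include all $c_\alpha$, $\alpha\in J$. Each of them has either one or two corners among the nodes of $c$. Let $u_1$ and $u_2$ count the two kinds, so that $u=u_1+u_2$ and $u_1+2u_2\ge|J|$.

Append the new coordinates of these rectangles to $c$. This gives a $k'\times l'$ grid $c'$ with
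\[
k'p+l'q\le kp+lq+u_1(p+q)+u_2r .
\]
The chosen rectangles are $\rho_1(c'),\dots,\rho_u(c')$ for some index rectangles $\rho_j$. Let $W'\subset\R^{k'\times l'}$ be spanned by $W$ and the $\delta_{\rho_j}$. Then $\dim W'=\dim W+u$ by Lemma~\ref{lem:comb}(b), and $c'\in Z(W')$ because the $\Phi_{f_j}$ vanish on $\Sigma$. By \eqref{eq:joint}, the grid $c'$ lies in a set that depends only on $k',l'$ and the $\rho_j$, and has Hausdorff dimension at most
\begin{align*}
k'p+l'q-i\dim W-u(d-1)&\le n(W)-u_1(d-1-p-q)-u_2(d-1-r)\\
&\le n(W)-u_1-2u_2\le n(W)-|J| .
\end{align*}
Here we used \eqref{eq:numerics}. There are finitely many possibilities for $k',l'$ and the $\rho_j$, and the projection $c'\mapsto c$ is Lipschitz.
\end{proof}

\subsection{Replacing one coordinate}
The function $g_{i+1}$ has no zeros on $\Sigma$. Thus $\Sigma_+=\Sigma\cap\{g_{i+1}>0\}$ is open and closed in $\Sigma$, and each of the two exchanges maps it onto its complement in $\Sigma$.

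\begin{proposition}\label{prop:step}
There is $h\in C(X\times Y)$ such that $\Phi_h>0$ on $\Sigma_+$ and $f_1,\dots,f_i,h$ are in general position.
\end{proposition}

\begin{proof}
Let $\cC$ be the closed cone of all $h\in C(X\times Y)$ with $\Phi_h\ge0$ on $\Sigma_+$, and let $\cC_+$ consist of those with $\Phi_h>0$ on $\Sigma_+$. By Lemmas~\ref{lem:interp} and~\ref{lem:comb}(a), with a large constant $\omega$, there is a function $h$ with $\Phi_h=|x_1-x_2|\,|y_1-y_2|$ on $\Sigma_+$. Adding small multiples of this function shows that $\cC_+$ is dense in $\cC$. Since $\Sigma_+$ is $\sigma$-compact, $\cC_+$ is a $G_\delta$ set.

Fix a pattern $W\subset\R^{k\times l}$ and an integer $\nu\ge1$, and put $n=n(W)-\dim W$. Let $T\subset Z(W)$ be compact and so small that the $kl$ sets $T_\alpha=\{c_\alpha:c\in T\}$ are pairwise disjoint. Countably many such sets $T$ cover $Z(W)$. Let $\mathcal U$ be the set of $h\in\cC$ for which $\{c\in T:h(c)\perp W\}$ lies in an $(n,\nu)$-small set. It is open in $\cC$. By Baire's theorem, it suffices to show that $\mathcal U$ is dense in $\cC$.

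Let $h_0\in\cC_+$ and $\varepsilon>0$. The rectangles of $\Sigma_+$ that lie in some grid of $T$ form a compact set $Q$. After decreasing $\varepsilon$, we may assume that $\Phi_{h_0}>4\varepsilon$ on $Q$.

\smallskip\noindent
\emph{Step 1: a Lipschitz approximation.} For $J\subset[k]\times[l]$, let $W_J$ consist of the matrices in $W$ whose entries indexed by $J$ vanish. Then $\dim W_J\ge\dim W-|J|$. Choose a Lipschitz function $h_1$ with $\|h_1-h_0\|<\varepsilon/2$. Choose Lipschitz functions $\chi_\alpha$ that equal $1$ on $T_\alpha$ and $0$ on $T_{\alpha'}$ for $\alpha'\ne\alpha$. For $v\in\R^{k\times l}$, the function $h'=h_1+\sum v_\alpha\chi_\alpha$ satisfies $h'(c)=h_1(c)+v$ for $c\in T$.

Apply Lemma~\ref{lem:slice} to the orthogonal projection of $h_1(c)$ to $W_J$, and use Lemma~\ref{lem:exposed}. For almost every $v$, each of the sets
\[
B_J=\{c\in T\cap Z_J(W):h'(c)\perp W_J\}
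\]
has Hausdorff dimension at most $n(W)-|J|-\dim W_J\le n$. Fix such a $v$ with $\|h'-h_0\|<\varepsilon$, and fix an $(n,\nu)$-small open set $U$ that contains every $B_J$.

\smallskip\noindent
\emph{Step 2: a correction.} The function $h'$ need not lie in $\cC$. Put $\psi=\max(0,-\Phi_{h'})$ on $\Sigma_+$, and extend $\psi$ to an odd function on $\Sigma$. Then $\psi$ is continuous, vanishes at infinity, and satisfies $|\psi|\le4\varepsilon$. It vanishes on every rectangle of $\Sigma$ that lies in a grid of $T$.

For $z\in X\times Y$, let $\beta(z)$ be the supremum of $|\psi(R)|$ over all $R\in\Sigma$ that have $z$ as a corner, and let $\beta(z)=0$ if there is no such $R$. The sets $\{|\psi|\ge\eta\}$ are compact for $\eta>0$, so $\beta$ is upper semicontinuous. Hence the continuous functions
\[
\omega_m(z)=\frac1m+\max_{z'}\big(\beta(z')-m|z-z'|\big)
\]
decrease pointwise to $\beta$, and $\beta<\omega_m\le4\varepsilon+1/m$. Lemma~\ref{lem:interp} gives functions $\kappa_m$ with $|\kappa_m|\le\omega_m$ and $\Phi_{\kappa_m}=\psi$ on $\Sigma$. Then $h'+\kappa_m$ lies in $\cC$, at distance at most $5\varepsilon+1/m$ from $h_0$.

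\smallskip\noindent
\emph{Step 3: for large $m$, the zero set of $h'+\kappa_m$ lies in $U$.} Suppose not. Then for infinitely many $m$ there are grids $c^m\in T\setminus U$ with $(h'+\kappa_m)(c^m)\perp W$. We may assume that $c^m\to c\in T\setminus U$. Let $J=\{\alpha:\beta(c_\alpha)>0\}$.

If $\alpha\in J$, then $c_\alpha$ is a corner of a rectangle of $\Sigma$ on which $\psi\ne0$, and such a rectangle does not lie in $c$. Thus $c\in Z_J(W)$. If $\alpha\notin J$, then for each fixed $j$,
\[
\limsup_m|\kappa_m(c^m_\alpha)|\le\lim_m\omega_j(c^m_\alpha)=\omega_j(c_\alpha).
\]
The right side tends to $\beta(c_\alpha)=0$ as $j\to\infty$, so $\kappa_m(c^m_\alpha)\to0$. For every $w\in W_J$ we conclude that
\[
\langle w,h'(c)\rangle=\lim_m\langle w,(h'+\kappa_m)(c^m)\rangle=0 .
\]
Hence $c\in B_J\subset U$, a contradiction. So $h'+\kappa_m\in\mathcal U$ for large $m$, and $\mathcal U$ is dense.
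\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}(a)]
Start with the given formal coupled embedding and $i=0$. Apply Lemma~\ref{lem:perturb}, and let $f_{i+1}$ be the function $h$ of Proposition~\ref{prop:step}. Since $\Phi_{f_{i+1}}$ and $g_{i+1}$ have the same sign on $\Sigma$, the linear homotopy between them creates no zeros of $G$. This restores the standing assumptions with $i+1$ in place of $i$. After $d$ steps we have $G=\Phi_f$ for $f=(f_1,\dots,f_d)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Assume that $p\ge q$, and embed $X$ in $\R^{2p+1}$ and $Y$ in $\R^{2q+1}$. Let $d=b(2p,2q)$. By Section~\ref{sec:rect} there is a formal coupled embedding with values in $\R^d$. If $q\ge1$ and $(p,q)\ne(3,3)$, then \eqref{eq:range} holds by Proposition~\ref{prop:range}, and Theorem~\ref{thm:criterion}(a) applies.

In the remaining cases a nonsingular bilinear map suffices. If $q=0$, then $d\ge2p+1$ by Lemma~\ref{lem:hopf}, and we use scalar multiplication. If $p=q=3$, then $d\ge8$ by Lemma~\ref{lem:hopf} applied to $(6,1)$, and we use octonion multiplication.
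\end{proof}

\subsection{The Haefliger-type theorem for smooth manifolds}
Embed $M$ smoothly in some $\R^a$. Let $\widehat M$ be the set of $(x_1,x_2,\ell)\in M\times M\times\R P^{a-1}$ such that $x_1-x_2\in\ell$, and such that $\ell$ is tangent to $M$ at $x_1$ if $x_1=x_2$. This is the real blow-up of $M\times M$ along the diagonal, a closed manifold of dimension $2p$. The vector $x_1-x_2$ defines a section of the tautological line bundle $\lambda_M$, which vanishes transversally along the exceptional hypersurface $\{x_1=x_2\}$. Define $\widehat N$ and $\lambda_N$ in the same way from an embedding $N\subset\R^{a'}$. Put
\[
B=\widehat M\times\widehat N,\qquad \tau=(x_1-x_2)\otimes(y_1-y_2),\qquad \Lambda=(\lambda_M\otimes\lambda_N)^* .
\]
Thus $\cR=\{\tau\ne0\}$. The action of $\Gamma$ extends to $B$. It fixes the lines, and so it lifts canonically to $\Lambda$.

For smooth $h\colon M\times N\to\R$, the function $\Phi_h$ on $B$ vanishes on both exceptional hypersurfaces. Hence $\Phi_h=\widehat\Phi_h(\tau)$ for a unique smooth section $\widehat\Phi_h$ of $\Lambda$. This section is $\Gamma$-invariant, because $\Phi_h$ and $\tau$ are both odd. Where $x_1=x_2$ and $y_1=y_2$, it is given by $u\otimes v\mapsto\partial_u\partial_vh$.

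Let $\pi\colon B\to M\times N$ be the submersion $(x_1,y_1)$, whose fibers have dimension $p+q$. Let $\mathcal P$ be the space of polynomials of degree at most $4$ on $\R^{a}\times\R^{a'}$.

\begin{lemma}\label{lem:ample}
On each fiber of $\pi$, the sections $\widehat\Phi_h$ with $h\in\mathcal P$ take arbitrary values at any two distinct points. They also realize an arbitrary value together with an arbitrary derivative along any nonzero tangent vector to the fiber.
\end{lemma}

\begin{proof}
The fiber over $(x_1,y_1)$ is a submanifold of $\R^a\times\R P^{a-1}\times\R^{a'}\times\R P^{a'-1}$, with coordinates $(x_2,\ell,y_2,\ell')$. Take $h(x,y)=\xi(x-x_1)\,\eta(x)\,\xi'(y-y_1)\,\eta'(y)$, with $\xi,\xi'$ linear and $\eta,\eta'$ affine. On the fiber we have $\widehat\Phi_h=\eta(x_2)\,\eta'(y_2)\,\xi|_\ell\otimes\xi'|_{\ell'}$. These sections include the homogeneous coordinates of the Segre embedding, which is an injective immersion.
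\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
Dividing a formal coupled embedding by $\tau$ gives a nowhere zero invariant section of $\Lambda^{\oplus d}$ over $\cR$. The quotient $B/\Gamma$ is a product of two compact manifolds with boundary. Its interior is $\cR/\Gamma$, and $\Lambda$ descends to it. Pushing $B/\Gamma$ into its interior along collars, we obtain a nowhere zero invariant section over all of $B$. After approximating and averaging, we may assume that it is smooth.

Suppose inductively that $G=(\widehat\Phi_{f_1},\dots,\widehat\Phi_{f_i},g_{i+1},\dots,g_d)$ is a smooth, invariant, nowhere zero section, with $i<d$. Let $F$ consist of the $d-1$ coordinates other than $g_{i+1}$, and let $\Sigma=F^{-1}(0)$. Adding $\widehat\Phi_P$ to $F$, for a small $P\in\mathcal P^{d-1}$, preserves the form of $G$. Since $B$ is compact, it also keeps $G$ nowhere zero. By Lemma~\ref{lem:ample} and Sard's theorem, almost every $P$ achieves the following:
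\begin{compactenum}[(i)]
\item $F$ and its restrictions to the two exceptional hypersurfaces are transverse to zero.
\item No two distinct points of $\Sigma$ lie in the same fiber of $\pi$.
\item At no point of $\Sigma$ does $dF$ annihilate a nonzero tangent vector to the fiber.
\end{compactenum}
Indeed, a failure of (ii) or (iii) imposes $2(d-1)$ independent conditions. Pairs of distinct points in a common fiber form a manifold of dimension $3(p+q)$, unit tangent vectors to the fibers form a manifold of dimension $3(p+q)-1$, and $3(p+q)<2(d-1)$.

By (i), the set $\Sigma$ is a closed $\Gamma$-invariant submanifold in which $\Sigma\cap\cR$ is dense. By (ii) and (iii), $\pi$ embeds $\Sigma$ in $M\times N$. So there is a smooth function $f_{i+1}$ on $M\times N$ with $f_{i+1}\circ\pi=\frac14g_{i+1}(\tau)$ on $\Sigma$. As $g_{i+1}(\tau)$ is odd, this gives $\Phi_{f_{i+1}}=g_{i+1}(\tau)$ on $\Sigma$. Hence $\widehat\Phi_{f_{i+1}}=g_{i+1}$ on $\Sigma\cap\cR$, and by density on all of $\Sigma$. We may therefore replace $g_{i+1}$ by $\widehat\Phi_{f_{i+1}}$.

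After $d$ steps, $\widehat\Phi_f$ has no zeros on $B$. This gives both assertions of the theorem.
\end{proof}

\section{Coupled embeddings: nonexistence}\label{sec:nonexist}

\subsection{Desuspending equivariant maps}
As in \cite{FH}, let $V_{-+}$, $V_{+-}$ and $V_{--}$ be the nontrivial one-dimensional representations of $\Gamma$, where the signs record the actions of the generators $\epsilon_1$ and $\epsilon_2$. On a product of two spheres, $\epsilon_1$ and $\epsilon_2$ act antipodally on the respective factors. We write $S(U)$ for the unit sphere of a representation $U$.

Frick and Harrison obstruct certain maps to $S(V_{-+}^i\oplus V_{+-}^j\oplus V_{--}^d)$ by a parity condition. We show that such maps desuspend to biskew maps, so that every obstruction to biskew maps applies to them.

\begin{lemma}\label{lem:desusp}
Let $m,n,i,j\ge0$, and suppose that $m\ne n$ or that $m$ is even. If there is a $\Gamma$-map
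\[
F\colon S^{m+i}\times S^{n+j}\to S(V_{-+}^i\oplus V_{+-}^j\oplus V_{--}^d),
\]
then $d\ge b(m,n)$.
\end{lemma}

\begin{proof}
The top Stiefel--Whitney class of the associated bundle over $\R P^{m+i}\times\R P^{n+j}$ vanishes. This means that $(s+t)^d=0$ in $\mathbb F_2[s,t]/(s^{m+1},t^{n+1})$. In particular $d>m$ and $d>n$, which settles the case $m=n=0$. If $m=n=d-1>0$, then the coefficient of $st^{d-1}$ shows that $d$ is even, contrary to the hypothesis. So we may assume that $m+n\le2d-3$.

By symmetry and induction, it suffices to lower $i$ by one when $i\ge1$. Put
\[
U=V_{-+}^{i-1}\oplus V_{+-}^j\oplus V_{--}^d,\qquad u=\dim U,
\]
so that the target of $F$ is $S(V_{-+}\oplus U)=S^u$. Let $e$ be a pole of $S^{m+i}$, and let $e'$ be a unit vector of $V_{-+}$. The free $\Gamma$-complex $\{\pm e\}\times S^{n+j}$ has dimension $n+j<u$, so any two $\Gamma$-maps from it to $S^u$ are equivariantly homotopic. By homotopy extension we may assume that $F(\pm e,y)=\pm e'$ for all $y$.

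Let $\Pi$ be the space of paths $\gamma\colon[-\frac\pi2,\frac\pi2]\to S^u$ from $-e'$ to $e'$. Let $\Gamma$ act on it by $(\epsilon_1\gamma)(\theta)=\epsilon_1\gamma(-\theta)$ and $(\epsilon_2\gamma)(\theta)=\epsilon_2\gamma(\theta)$. We have $\Gamma$-maps
\begin{align*}
S^{m+i-1}\times S^{n+j}&\to\Pi, & (x,y)&\mapsto\big(\theta\mapsto F(x\cos\theta+e\sin\theta,y)\big),\\
S(U)&\to\Pi, & w&\mapsto\big(\theta\mapsto w\cos\theta+e'\sin\theta\big).
\end{align*}
Up to homotopy, the second is the suspension map $S^{u-1}\to\Omega S^u$, which is $(2u-3)$-connected by Freudenthal's theorem. The domain of the first is a free $\Gamma$-complex of dimension
\[
m+n+(i-1+j)\le2d-3+(i-1+j)\le2u-3 .
\]
So the first map lifts, up to equivariant homotopy, to a $\Gamma$-map $S^{m+i-1}\times S^{n+j}\to S(U)$.
\end{proof}

\subsection{Simplicial complexes}
For a simplicial complex $K$ on the ground set $[n]$, let $c(K)$ be the chromatic number of the Kneser graph of its nonfaces, and put $m(K)=n-c(K)-2$. The following theorem strengthens \cite[Theorem 4.7]{FH}, which treats the case where $m(K)$ and $m(L)$ have no binary one in common.

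\begin{theorem}\label{thm:kneser}
Let $K$ and $L$ be simplicial complexes with $m(K),m(L)\ge0$, and suppose that these two numbers are distinct or even. If there is a coupled almost-embedding $K\times L\to\R^d$, then $d\ge b(m(K),m(L))$.
\end{theorem}

\begin{proof}
We use the test map from the proof of \cite[Theorem 4.7]{FH}. The deleted join of the simplex on the ground set of $K$ is the sphere $S^{m(K)+c(K)+1}$. Its points are written $\lambda_1x_1+\lambda_2x_2$, with $x_1$ and $x_2$ in disjoint faces of the simplex. By \cite[Lemma 4.6]{FH}, there is an odd map $\Psi_K$ from this sphere to $\R^{c(K)+1}$ that vanishes only if $\lambda_1=\lambda_2=\frac12$ and $x_1,x_2\in K$. Choose $\Psi_L$ likewise, and extend the coupled almost-embedding $f$ continuously to the product of the two simplices. The $\Gamma$-map that sends $(\lambda_1x_1+\lambda_2x_2,\ \mu_1y_1+\mu_2y_2)$ to
\[
\Big(\Psi_K,\ \Psi_L,\ \sum_{s,t=1}^2(-1)^{s+t}\lambda_s\mu_tf(x_s,y_t)\Big)\in V_{-+}^{c(K)+1}\oplus V_{+-}^{c(L)+1}\oplus V_{--}^d
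\]
has no zeros. Normalize it and apply Lemma~\ref{lem:desusp}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
The complex $\Delta^{(p)}_{2p+2}$ has $2p+3$ vertices and $c=1$. The complex $[3]^{*(p+1)}$ has $3p+3$ vertices and $c=p+1$. Thus $m(K)=2p$ and $m(L)=2q$, and Theorem~\ref{thm:kneser} applies. Every coupled embedding is a coupled almost-embedding, so together with part (a) this proves that $D(p,q)=b(2p,2q)$.
\end{proof}

\begin{corollary}\label{cor:values}
\begin{compactenum}[(a)]
\item $D(p,q)=2p+2q+1$ if and only if $p$ and $q$ have no binary one in common.
\item For $p\ge1$, the least $k$ such that $\R P^{2p}$ immerses in $\R^k$ is $D(p,p)-1$.
\end{compactenum}
\end{corollary}

\begin{proof}
(a) One direction is \cite[Theorem 1.9]{FH}. Suppose that $p$ and $q$ have a one in common. The only obstruction to a nowhere zero section of the orientable bundle $(2p+2q)(\xi_1\otimes\xi_2)$ is its Euler class in $H^{2p+2q}(\R P^{2p}\times\R P^{2q};\Z)\cong\Z/2$. This class is $\binom{2p+2q}{2p}$ modulo $2$, which is zero. So $b(2p,2q)\le2p+2q$.

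(b) By the theorem of Adem, Gitler and James \cite{AGJ}, for $k>n$ the space $\R P^n$ immerses in $\R^k$ if and only if $b(n,n)\le k+1$. It remains to note that $b(2p,2p)\ge2p+2$ by Lemma~\ref{lem:hopf}.
\end{proof}

\subsection{Optimality of the range}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}(b)]
Assume that $p\ge q$, and put $l=\lfloor p/2\rfloor$. The largest $d$ that violates \eqref{eq:range} is $d=p+q+l+1$. Let
\[
X=A_1\sqcup A_2\sqcup T,\qquad Y=B_1\sqcup B_2,
\]
where $A_j=S^p$, $T=S^l\times S^l$ and $B_j=S^q$. Since $X$ embeds in $\R^{p+1}$ and $Y$ embeds in $\R^{q+1}$, there is a formal coupled embedding $g$ with values in $S^{d-1}$.

We redefine $g$ on three open and closed subsets of $\cR$, and by oddness on their $\Gamma$-translates, all of which are disjoint. On $A_1\times A_2\times B_1\times B_2$, let $g$ be constant. On $A_j\times T\times B_1\times B_2$, for $j=1,2$, let $g$ be the projection to $A_j\times S^l\times B_j$ that retains the $j$th factor of $T$, followed by the quotient map to $S^p\wedge S^l\wedge S^q=S^{d-1}$.

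Suppose that $g$ is homotopic to $\Phi_f$ through formal coupled embeddings. Then
\[
(a_1,a_2,t,y_1,y_2)\mapsto\big(f(x,y_1)-f(x,y_2)\big)_{x=a_1,a_2,t}
\]
maps $A_1\times A_2\times T\times B_1\times B_2$ to $F_3(\R^d)$. The standard generators of $H^{d-1}(F_3(\R^d);\Z/2)$ satisfy Arnold's relation \cite{Cohen}
\[
\omega_{12}\omega_{13}+\omega_{12}\omega_{23}+\omega_{13}\omega_{23}=0 .
\]
By the choice of $g$, the class $\omega_{12}$ pulls back to zero. The product $\omega_{13}\omega_{23}$ pulls back to the cross product of the reduced generators of all six sphere factors, which is nonzero. This is a contradiction.
\end{proof}

\begin{remark}
These spaces do admit coupled embeddings in $\R^d$; only the prescribed homotopy class is obstructed. For $p,q>0$, we do not know whether \eqref{eq:range} is also optimal for the weaker statement that a formal coupled embedding implies the existence of some coupled embedding. We also leave open the analogue of Problem~\ref{prob:main} for manifolds \cite[Problem 1.8]{FH}, whose case $q=0$ is the classical problem of finding the least dimension in which all $p$-manifolds embed.
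\end{remark}

\begin{thebibliography}{99}

\bibitem{AGJ} J.~Adem, S.~Gitler, and I.~M. James, \emph{On axial maps of a certain type}, Bol. Soc. Mat. Mexicana (2) \textbf{17} (1972), 59--62.

\bibitem{Astey} L.~Astey, \emph{Geometric dimension of bundles over real projective spaces}, Quart. J. Math. Oxford Ser. (2) \textbf{31} (1980), 139--155.

\bibitem{Cohen} F.~R. Cohen, \emph{The homology of $\mathcal C_{n+1}$-spaces, $n\ge0$}, in: The homology of iterated loop spaces, Lecture Notes in Math. 533, Springer, 1976.

\bibitem{Davis} D.~M. Davis, \emph{A strong nonimmersion theorem for real projective spaces}, Ann. of Math. (2) \textbf{120} (1984), 517--528.

\bibitem{FTY} M.~Farber, S.~Tabachnikov, and S.~Yuzvinsky, \emph{Topological robotics: motion planning in projective spaces}, Int. Math. Res. Not. (2003), no.~34, 1853--1870.

\bibitem{FH} F.~Frick and M.~Harrison, \emph{Coupled embeddability}, arXiv:2107.09816 (2021). Statement numbers refer to the arXiv version.

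\bibitem{GL} S.~Gitler and K.~Y. Lam, \emph{The generalized vector field problem and bilinear maps}, Bol. Soc. Mat. Mexicana (2) \textbf{14} (1969), 65--69.

\bibitem{GW} J.~Gonz\'alez and W.~S. Wilson, \emph{The $BP$-theory of two-fold products of projective spaces}, Homology Homotopy Appl. \textbf{10} (2008), no.~3, 181--192.

\bibitem{GE} M.~L. Gromov and Ya.~M. Eliashberg, \emph{Removal of singularities of smooth mappings}, Math. USSR-Izv. \textbf{5} (1971), 615--639.

\bibitem{Haefliger} A.~Haefliger, \emph{Plongements diff\'erentiables dans le domaine stable}, Comment. Math. Helv. \textbf{37} (1962/63), 155--176.

\bibitem{HW} W.~Hurewicz and H.~Wallman, \emph{Dimension theory}, Princeton University Press, 1941.

\bibitem{Mattila} P.~Mattila, \emph{Geometry of sets and measures in Euclidean spaces}, Cambridge University Press, 1995.

\bibitem{MS} S.~A. Melikhov and E.~V. Shchepin, \emph{The telescope approach to embeddability of compacta}, arXiv:math/0612085 (2006).

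\bibitem{Rudin} W.~Rudin, \emph{Functional analysis}, 2nd ed., McGraw-Hill, 1991.

\bibitem{Sternfeld} Y.~Sternfeld, \emph{Uniformly separating families of functions}, Israel J. Math. \textbf{29} (1978), 61--91.

\bibitem{Szucs} A.~Sz\H{u}cs, \emph{The Gromov--Eliashberg proof of Haefliger's theorem}, Studia Sci. Math. Hungar. \textbf{17} (1982), 303--318.

\bibitem{Weber} C.~Weber, \emph{Plongements de poly\`edres dans le domaine m\'etastable}, Comment. Math. Helv. \textbf{42} (1967), 1--27.

\end{thebibliography}

\end{document}
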